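# A short proof of the minimum-server theorem for PIR array codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Wang, Wei and Ge determined the least number of servers in an optimal-rate PIR array code with $t$ cells per server and $t+d$ items, provided $t>d^2-d$. We give a half-page construction that proves their theorem under the weaker hypothesis $t\ge 3d^2/4$. It consists of numbering the edges of a blown-up cycle in order. We also prove the required rate bound by a short weighting argument, which gives their upper bound for $d>t$ as well. Finally, we show that their formula fails at $t=(d^2-d)/2$ for every $d\ge3$.

## 1. Introduction

Let $t,d$ be positive integers and put $p=t+d$. Fix a basis $x_1,\dots,x_p$ of a vector space over a finite field, and call these vectors *items*. An array code consists of $m$ *servers*, each storing $t$ vectors. A set of servers is a *recovery set* for $x_i$ if $x_i$ lies in the span of the vectors they store. The code is a *$k$-PIR array code* if every item has $k$ pairwise disjoint recovery sets. Its *rate* is $k/m$. These codes were introduced by Fazeli, Vardy and Yaakobi [3]. In terms of the customary parameter $s=p/t$, the case $1<s\le2$ is $d\le t$.

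Put
$$
\rho=1-\frac{d(d+1)}{p(2d+1)},\qquad
m_0=\frac{p(2d+1)}{\gcd\bigl(d(d+1),\,p(2d+1)\bigr)}.
$$
Thus $m_0$ is the denominator of $\rho$ in lowest terms.

### Previous results

Blackburn and Etzion [1] proved, for $t\ge2$, that the rate is at most $\rho$. For $d\le t$ they attained this rate with
$$\binom pt\frac vd+\binom p{t-1}\frac vt$$
servers, where $v=\operatorname{lcm}(d,t)$. For $d=1$ they attained it with $m_0$ servers. The main theorem of Zhang, Wang, Wei and Ge [7] is the following.

**Theorem A** ([7, Section II]). *Let $t\ge2$, $1\le d\le t$ and $t>d^2-d$. Then the least number of servers in a PIR array code of the optimal rate $\rho$ is $m_0$.*

Their proof splits the gcd into two factors and builds two families of two-dimensional arithmetic progressions modulo $p$. For $t\ge d^2$, a congruence argument bounds the intersections of these progressions. For $d^2-d<t<d^2$, four more lemmas locate the exceptional intersections and show that a perfect matching can avoid them. I know of no simpler proof in the literature, and of no extension of the range.

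The second contribution of [7] is an upper bound.

**Theorem B** ([7, Section III]). *If $d>t\ge2$, the rate is at most*
$$\frac{d^2+2t^2+3td+2t}{2(t+d)(d+t+1)}.$$

Its proof divides the servers into four classes, makes two separate counts, and solves a max–min program. Later work on $d>t$ includes constructions with fewer servers by Chee, Kiah, Yaakobi and Zhang [2], and further upper bounds obtained by linear programming by Wang and Zhang [5].

### What is new

**Theorem 1.** *If $t\ge 3d^2/4$, then over every finite field the optimal rate is $\rho$, and the least number of servers in a code of that rate is $m_0$.*

This contains Theorem A, because $t>d^2-d$ implies
$$t\ge d^2-d+1=\tfrac34d^2+\bigl(\tfrac d2-1\bigr)^2 .$$
The range is strictly larger for every $d\ge4$.

The simplification comes from choosing the recovery pairs first, as the edges of a graph, and then reading the servers off the graph. There are no congruences to solve, no matching to find, and no division into cases.

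To keep the paper self-contained, Section 3 proves the rate bound in the following form.

**Theorem 2.** *Let $c=\min(d,t)$ and $\varepsilon=1/(d+c+1)$. Every $k$-PIR array code with $m$ servers satisfies*
$$\frac km\le\frac{p+t-d\varepsilon}{2p}.$$

For $d\le t$ the right side equals $\rho$, and for $d>t$ it equals the bound in Theorem B. Both bounds are known; the contribution here is one short proof of the two. A reader who accepts the Blackburn–Etzion bound, as [7] does, needs only Section 2 for Theorem 1.

Section 4 shows that the hypothesis of Theorem 1 is best possible up to a constant factor. None of the proofs relies on a cited result.

## 2. Proof of Theorem 1

The hypothesis implies $d\le t$, so no rate exceeds $\rho$, by Theorem 2. If $k/m=\rho$, then $m$ is a multiple of the denominator $m_0$. It remains to construct a code with $m_0$ servers and rate $\rho$.

Write $\rho=1-r/m_0$, where $r$ is a positive integer. Since $2d+1$ is coprime to $d(d+1)$, there is an integer $\mu$ with
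$$m_0=\mu(2d+1),\qquad\text{and then}\qquad \mu\, d(d+1)=rp .$$

**The graph.** Let $a=\lfloor d/2\rfloor$ and $b=\lceil d/2\rceil$. Arrange $m_0$ vertices around a circle in $4\mu$ groups, whose sizes follow the repeating pattern
$$a,\quad b,\quad b,\quad a+1 .$$
(Empty groups, which occur when $d=1$, are allowed.) Join each vertex to all vertices in the two neighbouring groups. The degrees alternate from group to group between $a+b+1=d+1$ and $a+b=d$.

Call the set of edges between two neighbouring groups a *bundle*. The bundle sizes follow the pattern
$$ab,\quad b^2,\quad b(a+1),\quad (a+1)a .$$
These four numbers sum to $d(d+1)$, and each is at least $ab=\lfloor d^2/4\rfloor$. Hence the graph has $\mu d(d+1)=rp$ edges, and the number of edges in any three consecutive bundles is at most
$$d(d+1)-\lfloor d^2/4\rfloor=d+\lceil 3d^2/4\rceil\le p .$$

**The labels.** Go once around the circle, bundle by bundle, labelling the edges
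$$1,2,\dots,p,\ 1,2,\dots,p,\ \dots,\ 1,2,\dots,p .$$
Each label is used exactly $r$ times, and any $p$ cyclically consecutive edges have distinct labels. If $uv$ is an edge, all edges at $u$ or $v$ lie in three consecutive bundles. Therefore:

$(*)$ *For every edge $uv$, the edges incident with $u$ or $v$ have distinct labels.*

**The code.** Each vertex $v$ is a server. Let $L(v)$ be the set of labels at $v$, so that $|L(v)|=\deg v$ by $(*)$. Server $v$ stores every item $x_j$ with $j\notin L(v)$. If $\deg v=d$, these fill its $t$ cells. If $\deg v=d+1$, one cell remains, and it stores $\sum_{j\in L(v)}x_j$.

**Recovery.** Fix $i$. Let $uv$ be an edge labelled $i$, with $\deg v=d+1$. By $(*)$ we have $L(u)\cap L(v)=\{i\}$. So $u$ stores every term of the sum held by $v$ except $x_i$, and $\{u,v\}$ recovers $x_i$.

The $r$ edges labelled $i$ are disjoint, again by $(*)$. Each of the other $m_0-2r$ servers stores $x_i$ itself. This gives $m_0-r$ disjoint recovery sets, so the rate is $1-r/m_0=\rho$. ∎

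**Example.** Take $d=4$ and $t=12$, a case not covered by Theorem A. Then $p=16$ and $\rho=31/36$. The group sizes $2,2,2,3$ are repeated four times, as are the bundle sizes $4,4,6,6$. The $80$ edges receive the labels $1,\dots,16$ five times over. The result is a $31$-PIR array code with $36$ servers. The general construction of [1] uses $9828$ servers for the same rate.

**Credit.** The two kinds of server, and recovery by pairing one of each kind, come from [1] and are also used in [7]. Property $(*)$ says that the labelling is a strong edge-colouring [4]. Blown-up cycles are standard examples in that subject, going back to Erdős and Nešetřil. Strong edge-colourings play a similar role in coded caching [6].

## 3. Proof of Theorem 2

We assign weights so that every recovery set is heavy while every server has small total weight. This is the standard method of exhibiting a dual solution to a linear program. The key observation in the second case below, that a useful sum has at most $t+1$ terms, is from [7].

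Identify each server with the subspace that it spans. Enlarging a subspace destroys no recovery set, so assume that all have dimension $t$. Write $L(V)=\{i:x_i\notin V\}$.

Call a $t$-dimensional subspace *pure* if it is spanned by items, and *mixed* otherwise. Call $i$ *close* to a mixed subspace $V$ if there is a pure subspace $U$ with $i\in L(U)\cap L(V)$ and $x_i\in U+V$. Define
$$
w_i(V)=\begin{cases}
2 & \text{if } x_i\in V,\\
1-\varepsilon & \text{if $V$ is pure and } x_i\notin V,\\
1+\varepsilon & \text{if $V$ is mixed and $i$ is close to } V,\\
1 & \text{otherwise.}
\end{cases}
$$

**Every recovery set for $x_i$ has $w_i$-weight at least $2$.** This is clear if a member contains $x_i$. It also holds if there are three or more members, since $\varepsilon\le1/3$. Otherwise the set consists of two servers, neither containing $x_i$, and they cannot both be pure. If both are mixed, each weighs at least $1$. If one is pure, their weights are $1-\varepsilon$ and $1+\varepsilon$.

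**Every server $V$ satisfies $\sum_i w_i(V)\le p+t-d\varepsilon$.** Let $\sigma$ be the number of items in $V$.

* If $\sigma=t$, the sum is $2t+d(1-\varepsilon)=p+t-d\varepsilon$.

* If $\sigma=t-1$, then $V$ is spanned by its items and one vector $y$ with support $Y\subseteq L(V)$. In particular $|Y|\le d+1$. Suppose that $i$ is close to $V$, as witnessed by $U$. Projecting onto the coordinates in $L(U)\cap L(V)$ kills $U$ and the items of $V$, so $x_i$ is a multiple of the projection of $y$. Hence
$$Y\cap L(U)=\{i\}. \tag{1}$$
Thus $i\in Y$ and $|Y|\le t+1$. It follows that at most $c+1$ indices are close to $V$, and the sum is at most
$$p+t-1+(c+1)\varepsilon=p+t-d\varepsilon .$$

* If $\sigma\le t-2$, then, since $(d+1)\varepsilon<1$, the sum is at most
$$p+\sigma+(p-\sigma)\varepsilon\le p+t-2+(d+2)\varepsilon<p+t-d\varepsilon .$$

Each of the $p$ items has $k$ disjoint recovery sets, so
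$$2pk\le\sum_{i}\sum_{V}w_i(V)\le m\,(p+t-d\varepsilon). \tag{2}$$
This proves the theorem. ∎

## 4. A quadratic hypothesis is necessary

The remaining cases with $d\le t$ were left open in [7]. The formula $m_0$ does not extend to all of them. This section is not needed for Theorems 1 and 2.

**Proposition 3.** *Suppose that $2\le d\le t$ and that $p$ is a proper divisor of $d(d+1)$. Then no code with $m_0$ servers has the optimal rate $\rho$. In particular, this holds when $d\ge3$ and $t=(d^2-d)/2$.*

*Proof.* Here $m_0=2d+1$. Suppose that such a code exists. Then $k=m_0-r$, where $r=d(d+1)/p\ge2$, and equality holds throughout (2). This has two consequences.

1. Every mixed server $V$ contains $t-1$ items, and all $d+1$ indices in $L(V)$ are close to it. In particular $Y=L(V)$.
2. For each $i$, the $k$ recovery sets partition the servers, and each has weight exactly $2$.

Since $\varepsilon\le1/5$, any three servers weigh more than $2$. So do any two mixed servers, and any two servers of which one contains $x_i$. Each recovery set for $x_i$ is therefore either a single server containing $x_i$, or a pair consisting of a pure server $U$ and a mixed server $V$, neither containing $x_i$. There are $m_0-k=r$ such pairs, and each satisfies $L(U)\cap L(V)=\{i\}$ by (1).

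For every $i$, join each of these pairs by an edge labelled $i$. The resulting bipartite graph is simple, because the ends of an edge determine its label. Each server $W$ has exactly one edge for each label in $L(W)$, and no others. So pure servers have degree $d$ and mixed servers have degree $d+1$. As there are only $2d+1$ servers, the graph must be the complete bipartite graph $K_{d+1,d}$.

Since $r\ge2$, there are disjoint edges $UV$ and $U'V'$ with the same label $i$, where $U,U'$ are pure. Then $i\in L(U)\cap L(V')$, so the edge $UV'$ also has label $i$. This gives two edges labelled $i$ at $U$, a contradiction. ∎

Thus the minimum equals $m_0$ for all $t\ge3d^2/4$, but exceeds $m_0$ at $t=(d^2-d)/2$ when $d\ge3$. We leave the values in between open.
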